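# Exact ring structure of a thin-shell wormhole with a Hayward profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** The additional images of an asymmetric thin-shell wormhole (TSW) are usually counted by ray tracing, one parameter set at a time. We count them exactly. We prove that the azimuthal angle swept by a ray returning from the contralateral spacetime is a strictly convex function of its angle of incidence on the throat. This holds for arbitrary Hayward black holes on the two sides, extremal ones included, and for a class that contains the Schwarzschild, Reissner–Nordström and Bardeen metrics. Consequently, at every order and inclination, the additional transfer function is absent, forms one lensing band, or consists of exactly two monotone branches. For the Hayward profile, the least swept angle is monotone in the contralateral mass and magnetic charge. At equal charges it takes every positive value, so each order appears as a band at a unique critical mass and splits into two rings at a second one. Additional direct images therefore occur. For a disk with inner edge at $6M_1$, the lensing band is missing on infinitely many mass intervals.

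## 1 Introduction

Light that passes near a black hole (BH) can circle it several times before escaping. Synge found the boundary of the resulting shadow [1], and Luminet computed the image of a surrounding thin disk [2]. Gralla et al. divided this image into direct emission, a lensing ring and a photon ring, each described by a transfer function [3]. Since the observations of the Event Horizon Telescope [4], such rings have been studied as a way to tell BHs from horizonless objects.

A TSW is obtained by joining two BH exteriors along a spherical throat [5]. When the exteriors differ, the potential barrier behind the throat can send light back to the observer, as shown by Wang et al. [6] and Wielgus et al. [7]. Peng et al. found numerically that this light adds a lensing band and two photon rings to the image of a Schwarzschild TSW [8]. Guo, Li and Liang extended the calculation to the regular Hayward metric [9]. For the first three orders, one pair of masses and three magnetic charges, they obtained the same pattern [10].

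Later studies have treated other exteriors [11–13], higher orders and a second disk [14], and inclined observers [15]. The pattern is not always the same: some of the face-on images in Ref. [15] have no lensing band. The closest analytical work is that of Rebouças and Otoniel [16]. They expanded the swept angle of a Schwarzschild TSW as the two masses approach each other and found a convex limiting profile with one minimum. They also observed in three examples that the first additional image moves to higher order in this limit. To our knowledge, no exact count is available at finite asymmetry, even for Schwarzschild exteriors. The difficulty is that the angles swept on the two sides vary in opposite directions with the impact parameter, so their sum could have several extrema.

In this analysis we show that there is exactly one extremum, and we derive the ring structure from this fact. Section 2 establishes two properties of the effective potential. Section 3 proves the convexity theorem. Section 4 classifies the transfer functions, determines their dependence on mass and magnetic charge, and recovers the pattern of Ref. [10] without ray tracing. Section 5 contains our conclusions.

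## 2 Effective potential of a TSW with a Hayward profile

The two spacetimes $\mathcal M_1$ and $\mathcal M_2$ have the metrics

$$
ds_i^2=-f_i\,dt_i^2+\frac{dr^2}{f_i}+r^2d\Omega^2,\qquad f_i=1-\frac{2m_i(r)}{r},\qquad r\ge R, \tag{1}
$$

and are joined at a static, transparent throat $r=R$ that lies outside both horizons. The Hayward mass function is $m=Mr^3/(r^3+g^3)$, where $g$ is the magnetic charge. As in Ref. [10], light follows null geodesics of Eq. (1).

### 2.1 Admissible exteriors

We drop the index $i$ for now. Let $r_+>0$ be the largest zero of $f$, and let $m$ be a positive $C^3$ function on $[r_+,\infty)$ with a finite limit. Define

$$
D=r\frac{d}{dr},\qquad y=\frac{r}{2m}-1,\qquad k=1-\frac{Dm}{m}.
$$

Then $f=y/(1+y)$ and $Dy=k(1+y)$. Since $y(r_+)=0$ and $y>0$ for $r>r_+$, we always have $k(r_+)\ge0$. We call the exterior *admissible* if

$$
k\le1,\qquad k'\ge0,\qquad k''\le0\qquad (r\ge r_+). \tag{2}
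$$

In that case $k>0$ for $r>r_+$, because otherwise $y$ would vanish on an interval. The following BHs are admissible for all parameter values.

- **Hayward, Bardeen and Schwarzschild.** These belong to the family $m=Mr^\sigma(r^\nu+g^\nu)^{-\sigma/\nu}$ of Ref. [17], with $\sigma\ge2$, $\nu>0$ and $g\ge0$. Here $k=1-\sigma w$, where $w=g^\nu/(r^\nu+g^\nu)$ is nonincreasing. The inequality $k(r_+)\ge0$ gives $w\le1/2$, so $r^2w''=\nu w(1-w)[1+\nu(1-2w)]\ge0$.
- **Reissner–Nordström.** Here $k=1-Q^2/(2Mr-Q^2)$, and Eq. (2) is immediate.
- **Four-dimensional Einstein–Gauss–Bonnet,** with coupling $\zeta>0$ [12]. Here $m=2Mw/(1+w)$ with $w=(1+8\zeta M/r^3)^{-1/2}$, and $k=(3w-1)/2$. Thus $w\ge1/3$, $Dw=\frac32w(1-w^2)>0$ and $r^2w''=\frac12(1-9w^2)Dw\le0$.

Put $u=1/r$ and let $q(u)=u\sqrt f$ be the square root of the effective potential. A ray with impact parameter $b$ satisfies

$$
\left(\frac{du}{d\phi}\right)^2=\frac1{b^2}-q^2. \tag{3}
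$$

The Gaussian curvature of the equatorial optical metric is $K=q^3q_{uu}$. Its negativity for typical BHs, and its relation to photon spheres, are discussed in Refs. [18,19]. We need both its sign and a monotonicity property.

**Lemma 1.** *For an admissible exterior:*

*(a) $q_{uu}<0$ outside the horizon. Hence there is exactly one photon sphere $r_{\rm ph}$, with critical impact parameter $b_c=1/\max q$.*

*(b) The ratio $|K|/|q_u|^3$ increases with $r$ on $(r_+,r_{\rm ph})$.*

*Proof.* From $q_u=\sqrt f-Df/(2\sqrt f)$ and $Dy=k(1+y)$ we obtain

$$
q_u=\frac{2y-k}{2\sqrt{y(1+y)}},\qquad Dq_u=\frac{P}{4y\sqrt{y(1+y)}},\qquad K=-\frac{P}{4r^2(1+y)^2}, \tag{4}
$$

where $P=k^2+2y(k+k^2-Dk)$. One more differentiation and Eq. (2) give

$$
DP=2k^2(1+k)+2y\left[k^2(1+k)+k\,Dk-r^2k''\right]\ge2k^2(1+k). \tag{5}
$$

Since $P(r_+)=k(r_+)^2\ge0$, we have $P>0$ for $r>r_+$, and so $q_{uu}<0$. The function $q$ vanishes at $u=0$ and at $u=1/r_+$, which proves (a).

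Inside the photon sphere $q_u<0$, so $0<2y(k-2y)\le k^2/4$. Equations (4) and (5) then yield

$$
\begin{aligned}
D\ln\frac{|K|}{|q_u|^3}&=\frac{DP}{P}+\frac{3P}{2y(k-2y)}-2(1+k)\\
&\ge\frac{2k^2(1+k)}{P}+\frac{12P}{k^2}-2(1+k)\\
&\ge2\sqrt{24(1+k)}-2(1+k)>0 .
\end{aligned}
$$

The last line uses the arithmetic–geometric mean inequality and $0<k\le1$. ∎

### 2.2 Matching at the throat

From now on both exteriors are admissible, the observer is at infinity in $\mathcal M_1$, and $R<\min(r_{{\rm ph}1},r_{{\rm ph}2})$. Write $u_R=1/R$.

The locally measured energy and the angular momentum are continuous at the throat. Therefore $b_1/b_2=H\equiv\sqrt{f_2(R)/f_1(R)}$ [6]. Equivalently, the angle $\alpha$ between the ray and the normal to the throat is the same on both sides:

$$
\sin\alpha=b_1q_1(u_R)=b_2q_2(u_R). \tag{6}
$$

Define the critical angles by $\sin\alpha_i=b_{ci}\,q_i(u_R)$. A ray traced back from the observer crosses the throat and returns precisely when

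$$
\alpha_2<\alpha<\alpha_1,\qquad\text{that is,}\qquad Hb_{c2}<b_1<b_{c1}. \tag{7}
$$

We call this interval the *window* and assume that it is nonempty. The angle $\alpha$ increases with $b_1$. We abbreviate $s=\sin\alpha$ and $c=\cos\alpha$, and on either side we set $\tau=q_i(u)/q_i(u_R)$.

## 3 Light trajectory and deflection angle

A returning ray has three legs. It travels from the observer to the throat, makes an excursion into $\mathcal M_2$, and travels outward again in $\mathcal M_1$. We show that each leg sweeps an angle that is convex in $\alpha$.

### 3.1 The observer spacetime

By Eqs. (3) and (6), the angle swept in $\mathcal M_1$ between the throat and the radius $r$ is

$$
\psi(\alpha;r)=\frac{1}{q_1(u_R)}\int_{1/r}^{u_R}\frac{s\,du}{\sqrt{1-\tau^2s^2}} . \tag{8}
$$

It increases with $\alpha$ and with $r$.

**Lemma 2.** *For $R<r\le\infty$ and $0<\alpha<\alpha_1$, we have $\partial_\alpha^2\psi>0$.*

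*Proof.* Differentiating twice under the integral gives

$$
\partial_\alpha^2\psi=\frac{s}{q_1(u_R)}\int_{1/r}^{u_R}\kappa(\tau)\,du,\qquad \kappa(\tau)=\frac{(1+2c^2)\tau^2-1}{(1-\tau^2s^2)^{5/2}} . \tag{9}
$$

The kernel $\kappa$ has the sign of $\tau-\tau_*$, where $\tau_*=(1+2c^2)^{-1/2}<1$.

By Lemma 1(a), there is one point $u_0$ outside the photon sphere with $\tau(u_0)=1$, and $\tau\ge1$ on $[u_0,u_R]$. The integrand is positive on this interval, which settles the case $1/r\ge u_0$.

If $1/r<u_0$, use $\tau\in[\tau_r,1]$ as the variable on the remaining interval $[1/r,u_0]$. Concavity of $q_1$ makes $W(\tau)=du/d\tau$ positive and increasing on $(0,1]$. Hence $\kappa(\tau)W(\tau)\ge\kappa(\tau)W(\tau_*)$ on both sides of $\tau_*$. Moreover,

$$
\kappa(\tau)=-\frac{d}{d\tau}\,\frac{\tau(1-\tau^2)}{(1-\tau^2s^2)^{3/2}} .
$$

It follows that

$$
\int_{1/r}^{u_0}\kappa\,du\ge W(\tau_*)\,\frac{\tau_r(1-\tau_r^2)}{(1-\tau_r^2s^2)^{3/2}}\ge0 .
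$$

Adding the two contributions proves the claim. ∎

### 3.2 The contralateral spacetime

Between the throat and the photon sphere of $\mathcal M_2$, the variable $\tau$ increases from $1$ to $1/\sin\alpha_2$. On this range define

$$
\mu(\tau)=\frac{1}{|q_{2,u}|},\qquad J(\tau)=\tau^3\mu'(\tau)=\frac{1}{q_2(u_R)^2}\,\frac{|K_2|}{|q_{2,u}|^3}. \tag{10}
$$

Lemma 1 says that $J>0$ and $J'>0$. The ray turns at $\tau=1/s$, so the whole excursion sweeps the angle

$$
\chi(\alpha)=2\int_1^{1/s}\frac{\mu(\tau)\,s\,d\tau}{\sqrt{1-\tau^2s^2}}=2\int_\alpha^{\pi/2}\mu\!\left(\frac{\sin\vartheta}{s}\right)d\vartheta . \tag{11}
$$

We remove the singularity at the turning point by integrating by parts, as is usual for the period function of an oscillator (see, e.g., Ref. [20]).

**Lemma 3.** *For $\alpha_2<\alpha<\pi/2$, we have $\chi'<0$ and $\chi''>0$.*

*Proof.* An integration by parts in Eq. (11) gives

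$$
\frac{\chi}{2}=\mu(1)\left(\frac\pi2-\alpha\right)+\int_1^{1/s}\mu'(\tau)\arccos(\tau s)\,d\tau . \tag{12}
$$

The integrand vanishes at the upper limit, so

$$
-\frac{\chi'}{2}=\mu(1)+c\int_1^{1/s}\frac{J(\tau)\,d\tau}{\tau^2\sqrt{1-\tau^2s^2}} .
$$

The factor multiplying $J$ in the integrand is the $\tau$-derivative of $-\sqrt{\tau^{-2}-s^2}$. A second integration by parts yields

$$
-\frac{\chi'}{2}=\mu(1)+J(1)\,c^2+c\int_1^{1/s}J'(\tau)\sqrt{\tau^{-2}-s^2}\,d\tau>0 . \tag{13}
$$

Differentiating once more, we find

$$
\frac{\chi''}{2}=2J(1)\,sc+s\int_1^{1/s}J'(\tau)\,\frac{\tau^{-2}-s^2+c^2}{\sqrt{\tau^{-2}-s^2}}\,d\tau>0 .
$$

This proves the lemma. ∎

### 3.3 The total angle

A returning ray that joins the observer to a source at radius $r\in[R,\infty]$ in $\mathcal M_1$ sweeps the angle

$$
\Phi(\alpha;r)=\psi(\alpha;\infty)+\chi(\alpha)+\psi(\alpha;r). \tag{14}
$$

The orbit numbers $n_2$ and $n_3$ of Refs. [8,10] are $\Phi(\alpha;R)/2\pi$ and $\Phi(\alpha;\infty)/2\pi$.

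**Theorem 1.** *For every $r\in[R,\infty]$, we have $\partial_\alpha^2\Phi>0$ throughout the window, and $\Phi\to\infty$ at both ends. Thus $\Phi$ has exactly one critical point, a nondegenerate minimum with value $\Phi_*(r)$. The equation $\Phi(\alpha;r)=\theta$ has*

- *no solution if $\theta<\Phi_*(r)$;*
- *one double solution if $\theta=\Phi_*(r)$;*
- *exactly two solutions, both simple, if $\theta>\Phi_*(r)$.*

*The function $\Phi_*$ is continuous and strictly increasing on $[R,\infty]$.*

*Proof.* Convexity follows from Lemmas 2 and 3.

At the critical impact parameter of either side, the right-hand side of Eq. (3) has a double zero at the photon sphere. By Fatou's lemma, $\chi\to\infty$ as $\alpha\downarrow\alpha_2$, and $\psi(\alpha;\infty)\to\infty$ as $\alpha\uparrow\alpha_1$. The count of solutions follows.

Finally, $\Phi$ is jointly continuous and strictly increasing in $r$. All its minimizers lie in the compact set where $\Phi(\alpha;R)\le\Phi_*(\infty)$. This gives the last statement. ∎

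For a point source at angular distance $\gamma\in(0,\pi)$ from the line of sight, the relevant values of $\theta$ are $\gamma+2\pi j$ and $2\pi-\gamma+2\pi j$, with $j\ge0$. Theorem 1 therefore counts all its returned images. They are created in pairs on the fold caustic $\Phi_*(r)=\theta$.

**Remark 1 (thick shells).** The shell need not be thin. Replace it by a static spherical layer with both faces inside the photon spheres. Put $q=\sqrt{-g_{tt}}/r$, using the observer's time throughout, and refer $\alpha$ and $\tau$ to the face adjoining $\mathcal M_2$. Suppose that $\alpha_2<\alpha_1<\pi/2$ and that, in the layer,

$$
(1+2\cos^2\alpha_1)^{-1}\le\tau^2\le\sin^{-2}\alpha_1 .
$$

The layer contributes the integrand of Eq. (8) with a positive measure independent of $\alpha$. In the window, $\kappa>0$ in the layer and on the part of $\mathcal M_1$ with $u\ge u_0$. The proof of Theorem 1 is then unchanged.

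**Remark 2 (negative curvature alone is not enough).** Fix $\theta>\Phi_*(r)$. Let $\alpha^+$ be the larger root and $u^+$ the turning point of that ray. Subtract $\delta\,\eta(u)\max(u^+-u,0)$ from $q_2$, where $\eta$ is a smooth cutoff equal to $1$ near $u^+$ and supported between the throat and the photon sphere. For small $\delta>0$, the function $q_2$ stays strictly concave and $\Phi<\theta$ still holds at the old minimizer.

Now $\mu$ jumps upward at $u^+$. By Eq. (12), $\Phi$ gains a positive term of order $\sqrt{\alpha^+-\alpha}$, so $\Phi>\theta$ at some angle just below $\alpha^+$. Moving the corner slightly toward the photon sphere preserves this inequality and restores $\Phi<\theta$ immediately below $\alpha^+$. Then $\Phi-\theta$ changes sign at least four times, and this persists when the corner is rounded off. The count in Theorem 1 thus does not follow from $K<0$ and the existence of one photon sphere on each side.

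## 4 Optical appearance of a TSW with a Hayward profile

### 4.1 Classification of light rays

Place an optically thin disk in the equatorial plane of $\mathcal M_1$, seen at inclination $0\le\iota<\pi/2$. Let $\varphi$ be the polar angle on the screen, measured from the projected disk axis. After sweeping an angle $\phi$, a ray lies in the equatorial plane if $\cos\phi\cos\iota+\sin\phi\sin\iota\cos\varphi=0$. Its $n$th crossing therefore occurs at

$$
\theta_n(\varphi)=\left(n-\tfrac12\right)\pi+\arctan(\tan\iota\cos\varphi),\qquad n=1,2,\dots \tag{15}
$$

As in Refs. [8,10], the order $n$ counts crossings on both sides of the throat.

Rays that never reach the throat, and the first legs of those that do, reproduce the BH image of the disk at $r\ge R$. Everything additional comes from the last leg of a returning ray. The additional transfer function $r_n(b_1)$ is defined by

$$
\Phi(\alpha;r_n)=\theta_n(\varphi). \tag{16}
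$$

### 4.2 Transfer functions and observed intensity

**Theorem 2.** *Fix the order, the inclination and the screen direction, and write $\theta=\theta_n(\varphi)$.*

*(i) If $\theta<\Phi_*(R)$, there is no additional transfer function.*

*(ii) If $\Phi_*(R)<\theta<\Phi_*(\infty)$, it is a single arch. It rises strictly from $R$ to the radius $r_{\max}$ given by $\Phi_*(r_{\max})=\theta$, and then falls strictly to $R$.*

*(iii) If $\theta>\Phi_*(\infty)$, it has exactly two branches, on disjoint intervals of $b_1$. The inner branch rises strictly from $R$ to infinity, and the outer branch falls strictly from infinity to $R$.*

*For a face-on disk $R\le r_{\rm in}\le r\le r_{\rm out}\le\infty$, the additional image of order $n$ is*

$$
\begin{cases}
\text{absent}, & \theta_n<\Phi_*(r_{\rm in}),\\
\text{one annulus (a lensing band)}, & \Phi_*(r_{\rm in})<\theta_n<\Phi_*(r_{\rm out}),\\
\text{exactly two annuli (a ring pair)}, & \theta_n>\Phi_*(r_{\rm out}).
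\end{cases} \tag{17}
$$

*Proof.* Whenever $\Phi_*(r)<\theta$, Theorem 1 gives exactly two roots $\alpha^-(r)<\alpha^+(r)$. The derivative $\partial_\alpha\Phi$ is negative at the first and positive at the second. Since $\partial_r\Phi>0$, implicit differentiation shows that $\alpha^-$ increases and $\alpha^+$ decreases with $r$.

In case (i) there are no roots. In case (ii) the two curves meet at $r_{\max}$, and there are no roots beyond it. In case (iii) they remain distinct up to $r=\infty$. These curves form the entire graph of $r_n$.

The image of the disk is the interval $\{\Phi(\alpha;r_{\rm in})\le\theta\}$ with the possibly empty interior interval $\{\Phi(\alpha;r_{\rm out})<\theta\}$ removed. This gives Eq. (17). ∎

At the two borderline values of $\theta$, the arch shrinks to a point or reaches infinite height. On an inclined screen, Eq. (17) holds along each direction. Since $\theta_n$ decreases as $\varphi$ runs from $0$ to $\pi$, a given order can change only from a pair to a band and then to nothing. A band confined to part of the screen was seen numerically, for other exteriors, in Ref. [15].

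Theorem 2 also counts brightness peaks. For static emitters of intensity $I(r)$, order $n$ contributes $F(r_n(b_1))$, where $F=f_1^2I$ [3]. Suppose that $F$ rises strictly to one maximum at $r_{\rm p}>R$ and then falls strictly. When present, that order has exactly two peaks if $\theta_n>\Phi_*(r_{\rm p})$, and one otherwise.

### 4.3 Dependence on mass and magnetic charge

We now take Hayward exteriors and fix $M_1$, $g_1$ and $R\in(r_{+1},r_{{\rm ph}1})$.

**Theorem 3.** *(a) Suppose that the window is nonempty. Increasing $M_2$ or decreasing $g_2$, with the horizon kept inside $R$, strictly widens the window and strictly lowers $\Phi_*(r)$ for every $r$.*

*(b) Let $g_1=g_2=g$. The window is nonempty if and only if $M_2>M_1$. As $M_2$ increases from $M_1$ to its upper limit $M_{\max}=(R^3+g^3)/(2R^2)$, the minimum $\Phi_*(r)$ decreases continuously from $\infty$ to $0$.*

*(c) Let $g_1=g_2$ and consider a face-on disk with $r_{\rm in}<r_{\rm out}$. For each $n\ge1$ there are unique masses*

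$$
M_1<M_{\rm b}(n)<M_{\rm r}(n)<M_{\max}
$$

*such that the additional image of order $n$ is absent for $M_2<M_{\rm b}(n)$, a lensing band for $M_{\rm b}(n)<M_2<M_{\rm r}(n)$, and a ring pair for $M_2>M_{\rm r}(n)$. Both sequences decrease to $M_1$.*

*(d) In the setting of (c), if $r_{\rm in}\ge b_{c1}$, there is at most one band, and there is none on the nonempty intervals $M_{\rm r}(n+1)<M_2<M_{\rm b}(n)$. If instead $r_{\rm in}\le r_{{\rm ph}1}<r_{\rm out}$, the number of bands tends to infinity as $M_2\downarrow M_1$.*

*Proof.* (a) For the Hayward metric,

$$
y=\frac{r^3+g^3}{2Mr^2}-1,\qquad k=1-\frac{3g^3}{r^3+g^3},
$$

$$
\frac{\partial\ln f}{\partial M}=-\frac1{My},\qquad \frac{\partial\ln f}{\partial(g^3)}=\frac{1}{(r^3+g^3)\,y}.
$$

On $[R,\infty)$ the function $y$ is positive and increasing. Hence, at each $r>R$, the ratio $\tau=(R/r)\sqrt{f(r)/f(R)}$ increases with $M$ and decreases with $g$. The stated changes therefore raise $\max\tau=1/\sin\alpha_2$ and widen the window.

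Mark the new quantities with a tilde. Fix $t\in[1,1/\sin\alpha_2)$, and let $r(t)$ and $\tilde r(t)$ be the first radii at which the old and new ratios equal $t$. Then $\tilde r(t)\le r(t)$. At the radius $r(t)$ we have $\tilde y<y$, $\tilde k\ge k$ and $k>2y$. Lemma 1(a) and Eq. (4) give, in turn,

$$
-\tilde q_u\big|_{\tilde r(t)}\ \ge\ -\tilde q_u\big|_{r(t)}\ >\ -q_u\big|_{r(t)}>0 .
$$

Thus $\tilde\mu(t)<\mu(t)$, and Eq. (11) gives $\tilde\chi<\chi$ on the old window. The function $\psi$ is unchanged, so $\tilde\Phi_*<\Phi_*$.

(b) At $M_2=M_1$ the two barriers have equal height. The monotonicity of $\tau$ then proves the first statement. The function $\Phi$ is jointly continuous in $\alpha$ and $M_2$, and is strictly convex with an interior minimizer. Hence $\Phi_*$ is continuous in $M_2$.

As $M_2\downarrow M_1$, we have $\alpha_2\uparrow\alpha_1$, so $\Phi_*\ge\psi(\alpha_2;\infty)\to\infty$.

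As $M_2\uparrow M_{\max}$, we have $f_2(R)\to0$, so $\tau\to\infty$ at each $r>R$. Any fixed $\alpha\in(0,\alpha_1)$ then eventually lies in the window, and its turning radius tends to $R$. Along the excursion $y\to0$ uniformly. Meanwhile $k\ge k(R)>0$, and $k(R)$ does not depend on the mass. Equations (4) and (11) give $\chi(\alpha)\to0$. Hence $\limsup\Phi_*\le2\psi(\alpha;\infty)$, and the right-hand side tends to zero with $\alpha$.

(c) Define $M_{\rm b}(n)$ by $\Phi_*(r_{\rm in})=\theta_n$ and $M_{\rm r}(n)$ by $\Phi_*(r_{\rm out})=\theta_n$. The claims follow from (b) and Eq. (17).

(d) The difference $\Delta(\alpha)=\psi(\alpha;r_{\rm out})-\psi(\alpha;r_{\rm in})$ increases with $\alpha$. Evaluating $\Phi$ at the two minimizers gives

$$
\Delta(\alpha_2)\le\Phi_*(r_{\rm out})-\Phi_*(r_{\rm in})\le\sup_{\alpha<\alpha_1}\Delta(\alpha).
$$

If $r_{\rm in}\ge b_{c1}$, then $q_1\le u$ implies $\Delta\le\arcsin(b_{c1}/r_{\rm in})\le\pi/2$. The $\theta_n$ are spaced by $\pi$, so at most one of them satisfies the middle condition of Eq. (17). At $M_2=M_{\rm b}(n)$ we also have $\Phi_*(r_{\rm out})<\theta_{n+1}$, which means that $M_{\rm r}(n+1)<M_{\rm b}(n)$. Between these masses, all orders up to $n$ are absent and all higher orders are pairs.

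If $r_{\rm in}\le r_{{\rm ph}1}<r_{\rm out}$, the integral defining $\Delta$ reaches the photon sphere. Hence $\Delta(\alpha_2)\to\infty$ as $\alpha_2\uparrow\alpha_1$. ∎

The case $n=1$ gives additional *direct* images for $M_2>M_{\rm b}(1)$. These rays have not met the equatorial plane before they reach the emitting point, so the images survive even if the disk is opaque. Also, $f_1\ge1-2M_1/r$ implies $b_{c1}\le3\sqrt3M_1$. The first part of (d) therefore applies to a disk with inner edge $6M_1$, as in Model I of Ref. [10].

### 4.4 A worked example

The preceding formulas give closed-form bounds on $\Phi_*$. Lemma 2, with $\psi=0$ and $\partial_\alpha\psi=f_1(R)^{-1/2}$ at $\alpha=0$, bounds $\psi$ from below. Dropping the integral in Eq. (13) and integrating from $\alpha$ to $\pi/2$ bounds $\chi$ from below. Together they give

$$
\Phi(\alpha;\infty)\ge\frac{2\alpha}{\sqrt{f_1(R)}}+2\mu(1)\left(\frac\pi2-\alpha\right)+J(1)\left(\frac\pi2-\alpha-sc\right). \tag{18}
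$$

For upper bounds, use the monotonicity of $\mu$ and the inequality $q_1\le\min(u,\bar q)$, where $1/b_{c1}\le\bar q<\min(u_R,1/b_1)$:

$$
\chi\le2\mu(1/s)\left(\frac\pi2-\alpha\right),\qquad \psi(\alpha;\infty)\le\arcsin(b_1\bar q)+\frac{u_R-\bar q}{\sqrt{b_1^{-2}-\bar q^2}} . \tag{19}
$$

Take the representative case of Ref. [10]: $M_1=1$, $M_2=1.2$, $g=0.5$ and $R=2.6$. The inequality $q^2\le1/(27M^2)+2Mg^3/R^6$ gives $b_{c1}>5.14$ and $b_{c2}>6.12$, so $\alpha_2>0.74$.

Equations (4) and (10) give $\mu(1)>0.79$ and $J(1)>1.61$, and we also have $2/\sqrt{f_1(R)}>4.11$. With these three constants, the right-hand side of Eq. (18) is increasing for $\alpha\ge0.74$ and exceeds $4.88$ there.

The ray that turns at $r=2.8$ has $\alpha\simeq0.9432$, $b_1\simeq4.330$ and $\mu(1/s)\simeq1.417$. With $\bar q=1/5.14$, Eq. (19) gives $\chi<1.78$ and $\psi(\alpha;\infty)<2.53$. Finally, Eq. (14) implies $\Phi_*(R)\ge\Phi_*(\infty)/2$. Therefore

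$$
\frac\pi2<2.44<\Phi_*(R)<4.31<\frac{3\pi}{2}<4.88<\Phi_*(\infty)<6.84<\frac{5\pi}{2}.
$$

By Theorem 2, a face-on observer sees no additional first transfer function, one arch at second order, and exactly two branches at every order $n\ge3$. The first three orders agree with the numerical result of Ref. [10].

## 5 Conclusions

We have proved that the angle swept by light returning through a TSW is strictly convex in the angle of incidence on the throat. The result covers any pair of admissible exteriors, including all Hayward BHs, and it extends to thick shells under an explicit condition. A single increasing function $\Phi_*(r)$ then determines the number and type of the additional images at every order and inclination.

The second-order band and third-order ring pair of Refs. [8,10] are one case of this classification. For the Hayward profile with equal charges, every order passes exactly once from absent to band to pair as the contralateral mass grows. A larger contralateral magnetic charge delays these transitions. Ring pairs occur at all sufficiently high orders whenever the window is nonempty. The number of lensing bands, by contrast, can be zero or arbitrarily large, so the absence of a band does not exclude a TSW.

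These results assume a static spherical background, geodesic propagation, and emission on the observer's side. They do not address the stability of the shell, rotation, or a second disk behind the throat.
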